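\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VN}{\mathcal{L}}
\newcommand{\chr}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Spherical summation of Fourier series on solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated virtually solvable group, and let $p\in(1,\infty)$, $p\neq2$. We prove that Fourier series on $\Gamma$, summed over the balls of a word metric, converge in noncommutative $L^p$ for every choice of generators if and only if $\Gamma$ is virtually abelian. On torsion-free nilpotent groups of step two, and on nonabelian free nilpotent groups of any step, convergence fails for all generating sets. On the other hand, the lamplighter groups and the Baumslag--Solitar groups $BS(1,q)$ have generating sets for which convergence holds for all $p\in(1,\infty)$, with bounds independent of $q$. Thus convergence is possible on groups of exponential growth, and it depends on the generators.
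\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the results}

Let $\Gamma$ be a finitely generated group with identity $e$. We identify each $g\in\Gamma$ with the corresponding left translation on $\ell^2(\Gamma)$. These operators span the group ring $\CC[\Gamma]$ and generate the von Neumann algebra $\VN\Gamma$, whose canonical trace $\tau$ picks out the coefficient of $e$. The space $L^p(\VN\Gamma)$ is the completion of $\CC[\Gamma]$ in the norm $\|f\|_p=\tau(|f|^p)^{1/p}$. Each of its elements has a Fourier series $\sum_g\hat f(g)\,g$, where $\hat f(g)=\tau(fg^{-1})$.

By a \emph{generating set} we always mean a finite symmetric one. Such a set $S$ defines a word length $|\cdot|_S$ and balls $B^S_r=\{g:|g|_S\le r\}$.

\begin{definition}
We say that \emph{spherical summation holds in $L^p$} for $(\Gamma,S)$ if
\[
\lim_{r\to\infty}\Bigl\|f-\sum_{|g|_S\le r}\hat f(g)\,g\Bigr\|_p=0\qquad\forall f\in L^p(\VN\Gamma).
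\]
\end{definition}

This always holds for $p=2$. The problem we address is to decide for which groups it holds when $p\ne2$.

For $\Gamma=\ZZ^d$ we are dealing with ordinary Fourier series on a torus. Word balls are then essentially polytopes, and convergence for $p\in(1,\infty)$ comes from the theorem of M.~Riesz. By contrast, Fefferman \cite{F} proved that summation over Euclidean balls fails for $d\geq2$ and $p\neq2$. For nonabelian free groups with their free generators, Bo\.zejko and Fendler \cite{BF} proved that spherical summation fails when $|1/p-1/2|>1/6$. Positive results on nonabelian groups are available for smooth summation methods (see \cite{HWW} and the references therein) and for analogues of the Hilbert transform \cite{GPX,MR}. We are not aware of earlier results on spherical summation for amenable groups that are not virtually abelian.

Our first theorem determines the solvable groups on which spherical summation holds regardless of the generators.

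\begin{theorem}\label{t:solvable}
Let $\Gamma$ be a finitely generated virtually solvable group.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is virtually abelian, then spherical summation holds in $L^p$ for every generating set and every $p\in(1,\infty)$.
\item Otherwise, $\Gamma$ has a generating set for which spherical summation fails in $L^p$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{enumerate}
\end{theorem}

For the discrete Heisenberg groups, and for many other nilpotent groups, no choice of generators helps.

\begin{theorem}\label{t:nilpotent}
Let $\Gamma$ be finitely generated, and either torsion-free nilpotent of step two, or free nilpotent and nonabelian. Then spherical summation fails in $L^p$ for every generating set and every $p\in(1,\infty)\setminus\{2\}$.
\end{theorem}

The closest earlier result is due to Parcet, de la Salle and Tablate \cite{PST}. They showed that, if a $C^1$ domain in a Lie group defines locally a completely bounded $L^p$ Fourier multiplier with $p\neq2$, then its boundary is locally a coset of a subgroup of codimension one. Theorem \ref{t:nilpotent} is in the same spirit. However, it concerns plain boundedness, and its proof needs no regularity theory for the limit shape of the balls.

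One might now expect that spherical summation never holds beyond virtually abelian groups. This is false. Let $q\ge2$, let $F$ be a group of order $q$, and consider
\[
F\wr\ZZ=\Bigl(\bigoplus_{\ZZ}F\Bigr)\rtimes\langle t\rangle,\qquad BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle,
\]
where in the first group $t$ acts by the shift, and $F$ is identified with the summand of index $0$. Both groups have exponential growth.

\begin{theorem}\label{t:positive}
Let $\Gamma=F\wr\ZZ$ and $S=(Ft)^{\pm1}$, or let $\Gamma=BS(1,q)$ and $S=\{a^jt:0\le j<q\}^{\pm1}$. Then spherical summation holds in $L^p$ for every $p\in(1,\infty)$. Moreover,
\[
\sup_{r}\Bigl\|\sum_{|g|_S\le r}\hat f(g)\,g\Bigr\|_p\le C_p\|f\|_p,
\]
where $C_p$ depends only on $p$.
\end{theorem}

Theorems \ref{t:solvable} and \ref{t:positive} both apply to $BS(1,2)$, and we obtain the following.

\begin{corollary}
For any $p\in(1,\infty)\setminus\{2\}$, the validity of spherical summation in $L^p$ on a finitely presented group may depend on the generating set.
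\end{corollary}

\subsection{Proof strategy}

All three theorems are proved by transferring multiplier bounds between the balls of $\Gamma$ and simpler sets. Bounds for idempotent multipliers survive translation, restriction to subgroups and pointwise limits. In Section \ref{s:faces} we use this to pass from balls to product sets $D^r$, which we realise as their flat faces. In a nonabelian nilpotent group, suitable product sets converge to the lattice points above a parabola, and Fefferman's theorem applies.

A solvable group of exponential growth need not contain such a configuration. However, it virtually has a quotient made of affine maps of a line, in which expansions in a large base are unique. In Section \ref{s:exponential} we use this quotient to encode a finite automaton in $D^r$. The automaton computes a phase, and multiplication by this phase turns a long product of nearly unitary contractions into an element of large $L^p$ norm. No information on the kernel of the quotient map is needed.

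For Theorem \ref{t:nilpotent} we approximate the word metric by a sub-Finsler distance, using Pansu's theorem \cite{P}, and we find curved planar sections of its balls or of their limits.

For Theorem \ref{t:positive} we pass to Schur multipliers, by the transference theorem of Neuwirth and Ricard \cite{NR}. The two word metrics can be written in terms of a height function and of a few kernels whose level sets are martingale or Littlewood--Paley decompositions. Removing these kernels one at a time leaves a triangular truncation in the height variable.

\subsection{Some open problems}

We do not classify the solvable groups for which spherical summation holds for \emph{some} generating set. In particular, we do not know whether Theorem \ref{t:nilpotent} extends to all virtually nilpotent groups that are not virtually abelian, nor whether a polycyclic group of exponential growth can satisfy the conclusion of Theorem \ref{t:positive}.

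It is conceivable that Theorem \ref{t:solvable} is true for all finitely generated groups. Our construction of faces requires a finite index subgroup with infinite abelianisation, so it says nothing about infinite torsion groups, for instance.

\subsection*{Notation}

Throughout, $p\in(1,\infty)$. The indicator of a set or condition $E$ is $\chr_E$. We write $A\lesssim_p B$ when $A\le CB$ with $C$ depending only on $p$. For an operator $f$, we denote its norm by $\|f\|_\infty$ and set $\Re f=(f+f^*)/2$.

\section{Idempotent multipliers}

This section collects the standard facts that we need, and deals with virtually abelian groups.

\subsection{Restriction and approximation}

For $E\subseteq\Gamma$, let $P_Ef=\sum_{g\in E}\hat f(g)\,g$, and let $M_p(E)\in[0,\infty]$ be the norm of $P_E$ on $(\CC[\Gamma],\|\cdot\|_p)$. By density and the Banach--Steinhaus Theorem, spherical summation holds in $L^p$ if and only if
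\[
M_p(\Gamma,S):=\sup_rM_p(B^S_r)<\infty .
\]

\begin{lemma}\label{l:basic}
Let $E,E',E_n\subseteq\Gamma$, and let $H$ be a subgroup of $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item $M_p(gEh)=M_p(E)$ for all $g,h\in\Gamma$.
\item $M_p(E\cap E')\le M_p(E)M_p(E')$ and $M_p(\Gamma\setminus E)\le1+M_p(E)$.
\item $M_p(H)=1$. If $E\subseteq H$, then $M_p(E)$ is the same in $H$ and in $\Gamma$.
\item If $\chr_{E_n}\to\chr_E$ pointwise, then $M_p(E)\le\sup_nM_p(E_n)$.
\item If $M_p(\Gamma,S)<\infty$ for some $p\ne2$, then this is so for some $p\in(2,4]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i), (ii) and (iv) are immediate. Part (iii) holds because $P_H$ is the trace-preserving conditional expectation onto $\VN H$. As each $P_E$ is an orthogonal projection on $L^2$, part (v) follows by duality and interpolation.
\end{proof}

For a measurable set $\Omega\subseteq\RR^2$, let $M_p(\Omega)$ be the norm of $\chr_\Omega$ as a Fourier multiplier on $L^p(\RR^2)$. This quantity is affine invariant and lower semicontinuous under almost everywhere convergence of indicators. We call $\Omega$ \emph{curved} if, near some point of a smooth arc with nonvanishing curvature, it coincides almost everywhere with one side of the arc.

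\begin{lemma}\label{l:plane}
Let $\Omega\subseteq\RR^2$ be measurable.
\begin{enumerate}[label=(\roman*)]
\item If $E_n\subseteq\ZZ^2$, $\alpha_n,\beta_n>0$, and $\chr_{E_n}(\lfloor\alpha_ny\rfloor,\lfloor\beta_nz\rfloor)\to\chr_\Omega(y,z)$ almost everywhere, then $M_p(\Omega)\lesssim_p\sup_nM_p(E_n)$.
\item If $\Omega$ is curved and $p\neq2$, then $M_p(\Omega)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Jodeit's theorem \cite{J}, the piecewise constant extension of an $L^p$ multiplier on $\ZZ^2$ is an $L^p$ multiplier on $\RR^2$, with control of the norm. This gives (i).

Part (ii) is Fefferman's theorem \cite{F}, whose proof uses only an arc of the boundary. Indeed, translates of dilates of $\Omega$ converge to half-planes whose normals fill an interval of directions. If $M_p(\Omega)$ were finite, Meyer's lemma would give an $\ell^2$-valued inequality for these half-planes, and Besicovitch's construction disproves it.
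\end{proof}

\subsection{Virtually abelian groups}

The polyhedral nature of word balls in these groups is well known, see \cite{Be}. We use it in the following form.

\begin{proof}[Proof of Theorem \ref{t:solvable}(i)]
Let $A\cong\ZZ^d$ have finite index in $\Gamma$, with right coset representatives $g_1=e,g_2,\dots,g_k$. Draw an edge from $i$ to $j$, labelled by $(a,1)\in A\times\ZZ$, whenever $g_is=ag_j$ with $s\in S\cup\{e\}$. Then
\[
\Sigma_j=\{(a,r)\in A\times\ZZ:|ag_j|_S\le r\}
\]
is the set of the sums of the labels along paths from $1$ to $j$. So $\Sigma_j$ is a rational subset of $\ZZ^{d+1}$. Such sets are semilinear \cite{ES}, hence they are finite Boolean combinations of half-spaces and cosets of subgroups \cite{GS}.

Consequently, the slice of $\Sigma_j$ at height $r$ is obtained from half-spaces and cosets in $\ZZ^d$ by a Boolean formula whose length is bounded independently of $r$. Half-spaces satisfy $M_p\lesssim_p1$ by the theorem of M.~Riesz, and Lemma \ref{l:basic} concludes the proof.
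\end{proof}

\section{Faces of balls}\label{s:faces}

Here we show how to choose generators so that prescribed product sets appear as sections of the balls. As a first application we treat virtually nilpotent groups.

Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$, and let
\[
\pi:\Gamma_0\to V=(\Gamma_0/[\Gamma_0,\Gamma_0])\otimes\RR
\]
be the canonical homomorphism. Conjugation induces a representation $\rho$ of $\Gamma$ on $V$, which is trivial on $\Gamma_0$. By averaging, we fix a $\rho$-invariant inner product on $V$ taking rational values on $\pi(\Gamma_0)$.

\begin{prop}\label{p:face}
Let $t\in\Gamma_0$ with $v=\pi(t)\neq0$, and let $C>0$. The following holds for every sufficiently large $M\in\NN$. If $D\subseteq\Gamma_0$ is finite and
\[
\pi(D)\subseteq\{Mv+w:w\perp v,\ |w|\le C\},
\]
then $\Gamma$ has a generating set $S$ such that $M_p(D^r)\le M_p(\Gamma,S)$ for all $r$ and $p$.
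\end{prop}
\begin{proof}
We first extend $\pi$ to a cocycle. Choose a representative $\gamma_x$ of each $x\in\Gamma/\Gamma_0$ and set
\[
b(g)=\frac1{[\Gamma:\Gamma_0]}\sum_{x}\rho(\gamma_x)^{-1}\pi(\gamma_xg\gamma_{xg}^{-1}),\qquad g\in\Gamma.
\]
Then $b(gh)=b(g)+\rho(g)b(h)$, and $b=\pi$ on $\Gamma_0$. Hence
\begin{equation}\label{f:cocycle}
\langle b(s_1\cdots s_n),v\rangle=\sum_{i=1}^n\langle b(s_i),v_i\rangle,\qquad v_i=\rho(s_1\cdots s_{i-1})^{-1}v.
\end{equation}

Fix a generating set $S_0$. The set $O=\pm\rho(\Gamma)v$ is finite and lies on the sphere of radius $|v|$. So, if $M$ is large,
\begin{align*}
\langle b(s),v'\rangle&<M|v|^2&&\text{for } s\in S_0,\ v'\in O,\\
\langle Mv+w,v'\rangle&<M|v|^2&&\text{for } |w|\le C,\ v'\in O\setminus\{v\}.
\end{align*}

Let $S=S_0\cup D\cup D^{-1}$. For $s_1,\dots,s_n\in S$, every summand in \eqref{f:cocycle} is at most $M|v|^2$. Suppose that $n\le r$ and that the sum is $rM|v|^2$. Then $n=r$ and all summands are maximal. In particular no $s_i$ is in $S_0$, so that all $s_i$ lie in $\Gamma_0$ and all $v_i$ equal $v$. This forces $s_i\in D$ for all $i$. We have shown that
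\[
D^r=B^S_r\cap Ht^{Mr},\qquad H=\{g\in\Gamma_0:\pi(g)\perp v\},
\]
and Lemma \ref{l:basic} applies.
\end{proof}

\begin{corollary}\label{c:vnil}
Theorem \ref{t:solvable}(ii) holds when $\Gamma$ is virtually nilpotent.
\end{corollary}
\begin{proof}
We can take $\Gamma_0$ torsion-free and nilpotent, of step $s\ge2$. Choose $t\in\Gamma_0$ and $c$ in the $(s-1)$th term of the lower central series such that $z=tct^{-1}c^{-1}\ne e$. The map $g\mapsto gcg^{-1}c^{-1}$ is a homomorphism into the torsion-free centre, so $\pi(t)\ne0$.

We may assume that $\pi(c)\perp\pi(t)$. Indeed, $\pi(c)=0$ if $s\geq3$, while for $s=2$ we can replace $c$ by $c^it^j$ for suitable integers $i\neq0$ and $j$. Since $t^jct^{-j}=z^jc$, the elements $c$ and $z$ form a basis of a copy of $\ZZ^2$.

Apply Proposition \ref{p:face} to $D=\{t^M,ct^M\}$. The sets
\[
D^rt^{-Mr}=\Bigl\{\prod_{i\in I}z^{Mi}c:I\subseteq\{0,\dots,r-1\}\Bigr\}
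\]
increase to
\[
E=\{e\}\cup\{c^kz^{Mj}:k\ge1,\ j\ge k(k-1)/2\},
\]
so $M_p(E)\le M_p(\Gamma,S)$. When the coordinates $(k,j)$ are rescaled by $(n,n^2)$, the set $E$ converges to the curved set $\{(\xi,\eta):\xi>0,\ \eta>\xi^2/2\}$. By Lemma \ref{l:plane}, $M_p(E)=\infty$ for $p\neq2$.
\end{proof}

\section{Solvable groups of exponential growth}\label{s:exponential}

Throughout this section, $\Gamma$ is finitely generated and virtually solvable, but not virtually nilpotent. We construct a generating set whose balls control a certain unimodular multiplier, and then show that this multiplier is unbounded.

\subsection{Affine quotients and automata}

By a theorem going back to Groves \cite{G}, in the form given in \cite{Br}, some finite index subgroup $\Gamma_0$ of $\Gamma$ has a homomorphism to the group of affine maps $\xi\mapsto\alpha\xi+\beta$ of a field $\KK$, whose image is not virtually nilpotent. We may assume that $\Gamma_0$ is normal in $\Gamma$ and that $\KK$ is finitely generated.

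As the image is not virtually abelian, some $t\in\Gamma_0$ has linear part $x\in\KK^*$ of infinite order. In particular $\pi(t)\neq0$. Each element $g$ of $N=[\Gamma_0,\Gamma_0]$ acts as the translation by some $\bar g\in\KK$, and $\overline{tgt^{-1}}=x\bar g$. The image of $N$ is nontrivial, hence infinite.

\begin{lemma}\label{l:digits}
Let $\Phi\subseteq\KK$ be finite. If $M$ is sufficiently large, then a finite sum $\sum_ix^{Mi}\varphi_i$ with $\varphi_i\in\Phi$ vanishes only when all $\varphi_i$ vanish.
\end{lemma}
\begin{proof}
By \cite[Lemma 4.1]{T}, $\KK$ has an absolute value with $|x|\ne1$. For large $M$, the last nonzero term (if $|x|>1$) or the first one (if $|x|<1$) is larger in absolute value than the sum of the others.
\end{proof}

Fix $c\in N$ with $\bar c\neq0$. Choose two \emph{markers} $m_1,m_3\in N$ whose images are distinct and lie outside $\{k\bar c:|k|\le4\}$. Our alphabet is
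\[
\Lambda=\{c^k:|k|\le4\}\cup\{m_1,m_3\}.
\]
A letter $c^k$ is called \emph{active} if $k\bar c\neq0$.

The letters act on the right on the set of states $Q=\ZZ/3\times\ZZ/4$ as follows. An active letter maps $(n,\omega)$ to $(n+1,\omega)$. The marker $m_j$ maps $(n,\omega)$ to $(0,\omega+j)$ if $n=2$, and to $(0,\omega)$ otherwise. The remaining letters act trivially. Notice that the action of a letter $l$ depends only on $\bar l$. The \emph{weight} of a word is the second component of the state to which it maps $o=(0,0)$.

Since the image of $N$ is infinite, we can choose $\kappa_a\in N$, for $a\in Q$, so that
\begin{equation}\label{f:carries}
\bar\kappa_a-\bar\kappa_b\notin\{\bar l-\bar l':l,l'\in\Lambda\}\qquad\text{whenever }a\neq b.
\end{equation}
Let $\Phi$ be the set of all sums $\bar\kappa_a-\bar\kappa_b+\bar l-\bar l'$ with $a,b\in Q$ and $l,l'\in\Lambda$. It contains $k\bar c$ for $|k|\le8$. Fix $M$ large enough for Lemma \ref{l:digits} and Proposition \ref{p:face}, and let $S$ be the generating set that the latter associates with
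\[
D=\{\kappa_a^{-1}\,l\,t^M\kappa_{a\cdot l}:a\in Q,\ l\in\Lambda\}.
\]
Write $\sigma(g)=t^Mgt^{-M}$. The \emph{value} of a word $(l_0,\dots,l_{r-1})\in\Lambda^r$ is the element $l_0\sigma(l_1)\cdots\sigma^{r-1}(l_{r-1})$ of $N$.

\begin{lemma}\label{l:automaton}
Let $w$ be the value of a word of length $r\geq1$, and let $b\in Q$. Then $\kappa_o^{-1}wt^{Mr}\kappa_b\in D^r$ if and only if the word maps $o$ to $b$.
\end{lemma}
\begin{proof}
If the word maps $o$ to $b$, multiply the elements of $D$ corresponding to the successive transitions. The intermediate factors $\kappa_a$ cancel, and the product is $\kappa_o^{-1}wt^{Mr}\kappa_b$.

Conversely, suppose that this element is the product of $\kappa_{a_i}^{-1}l_i't^M\kappa_{b_i}$ for $i=0,\dots,r-1$, where $b_i=a_i\cdot l_i'$. Set $b_{-1}=o$. Multiplying both sides by $t^{-Mr}$ on the right and comparing their images in $\KK$, we get
\[
\sum_{i=0}^{r-1}x^{Mi}(\bar\kappa_{b_{i-1}}-\bar\kappa_{a_i}+\bar l_i'-\bar l_i)+x^{Mr}(\bar\kappa_{b_{r-1}}-\bar\kappa_b)=0.
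\]
By Lemma \ref{l:digits} and \eqref{f:carries}, $a_i=b_{i-1}$ and $\bar l_i'=\bar l_i$ for all $i$, and $b_{r-1}=b$. So the word maps $o$ to $b$.
\end{proof}

By Lemma \ref{l:automaton}, the weight of a word depends only on its value $w$; recall that appending the letter $e$ changes neither. We denote this weight by $\omega(w)$, and define a linear map on the span of all values by
\[
Tw=i^{\omega(w)}w .
\]
On values of words of length $r$, the map $T$ is a sum of $\#Q=12$ unimodular multiples of projections onto translates of $D^r$. Therefore
\begin{equation}\label{f:T}
\|Tf\|_p\le12\,M_p(\Gamma,S)\,\|f\|_p .
\end{equation}

\subsection{A perturbative argument}

We shall use the inequality
\[
\|X+Y\|_\alpha^2+\|X-Y\|_\alpha^2\ge2\|X\|_\alpha^2+2(\alpha-1)\|Y\|_\alpha^2,\qquad1<\alpha\le2,
\]
proved in \cite{BCL} for matrices and in \cite{RX} for von Neumann algebras. It shows that $s\mapsto\|X+sY\|_\alpha^2-(\alpha-1)s^2\|Y\|_\alpha^2$ is convex. For $0\neq X\ge0$ and $Y=Y^*$, bounding the right derivative at $0$ from below by H\"older's inequality, we obtain
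\begin{equation}\label{f:convexity}
\|X+Y\|_\alpha^2\ge\|X\|_\alpha^2+2\|X\|_\alpha^{2-\alpha}\tau(X^{\alpha-1}Y)+(\alpha-1)\|Y\|_\alpha^2 .
\end{equation}

\begin{prop}\label{p:unbounded}
Let $p\in(2,4]$. There is no finite $K$ such that $\|Tf\|_p\le K\|f\|_\infty$ for all $f$ in the domain of $T$.
\end{prop}
\begin{proof}
Assume that such a $K$ exists. Set $\alpha=p/2$ and $c_n=\sigma^n(c)$. Let $\eps\in(0,1)$ be small, depending on $K$ and $p$. For $f\in\VN N$ and $\xi\in\KK$, we denote by $f_\xi$ the part of $f$ supported in $\{g:\bar g=\xi\}$, and call it the component of degree $\xi$. The map $f\mapsto f_0$ is a conditional expectation.

\emph{Step 1: the building blocks.} Given $0\le n<n'$, choose $j\in\{1,3\}$ and
\begin{equation}\label{f:choices}
h\in\{c_n+c_n^{-1},\,i(c_n-c_n^{-1})\},\qquad h'\in\{c_{n'}+c_{n'}^{-1},\,i(c_{n'}-c_{n'}^{-1})\}.
\end{equation}
Let $E(z)=\sum_{k=0}^4z^k/k!$, and define
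\begin{gather*}
a=E(i\eps h),\qquad b=E(i\eps h'),\qquad\mu=\sigma^{n'+1}(m_j),\\
u=ab\mu,\qquad v=\bigl[ab+(i^j-1)(a-a_0)(b-b_0)\bigr]\mu .
\end{gather*}
Thus $v$ is obtained from $u$ by multiplying by $i^j$ the terms with two active letters.

As $|E(iy)|^2=1-y^6/72+y^8/576$ for real $y$, and $h,h'$ are selfadjoint of norm at most $2$,
\[
\|u\|_\infty\le1,\qquad\|uu^*-1\|_\infty\le2\eps^6 .
\]
Moreover $a-a_0=i\eps h+O(\eps^2)$, and similarly for $b$. Hence
\begin{equation}\label{f:expansion}
vv^*-1=-2\eps^2\Re\bigl((i^j-1)hh'\bigr)+O(\eps^3)
\end{equation}
in operator norm, with an absolute implicit constant.

By Lemma \ref{l:digits}, a sum $k\bar c_n+k'\bar c_{n'}$ with $|k|,|k'|\le4$ determines both of its summands. So each $v_\xi$ is a unimodular multiple of $u_\xi$, and $(vv^*)_0=\sum_\xi v_\xi v_\xi^*=(uu^*)_0$. It follows that
\[
vv^*-1=R+H,\qquad\|R\|_\infty\le2\eps^6,
\]
where $H$ is selfadjoint, $\|H\|_2$ is bounded by an absolute constant, and $H$ has only nonzero degrees of the form $k\bar c_n+k'\bar c_{n'}$ with $|k|,|k'|\le8$.

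By Lemma \ref{l:digits} again, a fixed $\xi\neq0$ cannot have this form for two disjoint pairs $\{n,n'\}$. Thus any given finite set of degrees is avoided by $H$ once $n$ is large. Consequently, for fixed $y\in\VN N$, we have $\tau(yH)\to0$ as $n\to\infty$, uniformly in the other choices. In particular, if $y\ge0$, then
\begin{equation}\label{f:drift}
\tau(y(vv^*-1))\ge-3\eps^6\tau(y)\qquad\text{for all sufficiently large }n.
\end{equation}

\emph{Step 2: the iteration.} We construct $U_0=1,U_1,U_2,\dots$ with $\|U_k\|_\infty\le1$. For $k\ge1$, the element $U_k$ will be a linear combination of values of words of a common length $r_k$, all ending with a marker; we set $r_0=0$. Writing $V_k=TU_k$ and $X_k=V_kV_k^*$, we shall ensure that
\begin{equation}\label{f:goal}
\tau(X_{k+1})\ge(1-3\eps^6)\tau(X_k),\qquad\|X_{k+1}\|_\alpha^2\ge\|X_k\|_\alpha^2+\delta\eps^4
\end{equation}
for all $k\le\eps^{-5}$, where $\delta>0$ depends only on $K$ and $p$. Since $\|X_k\|_\alpha=\|V_k\|_p^2\le K^2$, this is a contradiction for small $\eps$.

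Suppose that $U_k$ has been constructed, and write $V=V_k$ and $X=X_k$. We take $U_{k+1}=U_ku$, where $u$ is a block with $n\ge r_k$. Markers reset the first component of the state, so weights add up, and $V_{k+1}=Vv$. Hence
\[
X_{k+1}=X+Y,\qquad Y=V(vv^*-1)V^* .
\]
Let $n_0\ge r_k$ be such that \eqref{f:drift} holds for $n\ge n_0$, both with $y=V^*V$ and with $y=V^*X^{\alpha-1}V$. For such $n$, the first inequality in \eqref{f:goal} holds, and \eqref{f:convexity} gives
\begin{equation}\label{f:increment}
\|X_{k+1}\|_\alpha^2\ge\|X\|_\alpha^2-6K^4\eps^6+(\alpha-1)\|Y\|_1^2 .
\end{equation}

\emph{Step 3: the choice of the block.} By the first inequality in \eqref{f:goal} for the previous indices, $\|V\|_2^2\ge1/2$. As $\|V\|_p\le K$, H\"older's inequality gives $\tau(|V|)\ge\eta$ for some $\eta=\eta(K,p)>0$.

The positive elements $y_n=c_n|V|c_n^{-1}$ all have trace at least $\eta$, so any average of them has $L^2$ norm at least $\eta$. Expanding the square of a long average, we find $n'>n\ge n_0$ with $\tau(y_ny_{n'})\ge\eta^2/2$. Setting $g=c_n^{-1}c_{n'}$, we deduce that
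\[
\|VgV^*\|_1=\bigl\||V|g|V|\bigr\|_1\ge\tau(|V|g|V|g^{-1})=\tau(y_ny_{n'})\ge\eta^2/2.
\]

Now $g$ is a linear combination, with coefficients of modulus $1/4$, of the four products $hh'$ allowed by \eqref{f:choices}. Furthermore, for any operator $A$,
\[
A=-\tfrac{1+i}2\Re((i-1)A)-\tfrac{1-i}2\Re((i^3-1)A).
\]
We can therefore choose $h$, $h'$ and $j$ so that $\|V\Re((i^j-1)hh')V^*\|_1\ge\eta^2/3$. By \eqref{f:expansion},
\[
\|Y\|_1\ge\tfrac23\eta^2\eps^2-O(K^2\eps^3)\ge\tfrac12\eta^2\eps^2
\]
when $\eps$ is small. Together with \eqref{f:increment}, this gives \eqref{f:goal} with $\delta=(\alpha-1)\eta^4/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:solvable}(ii)]
The virtually nilpotent case is Corollary \ref{c:vnil}. In the remaining case, take the generating set $S$ constructed above. By \eqref{f:T} and Proposition \ref{p:unbounded}, $M_p(\Gamma,S)=\infty$ for all $p\in(2,4]$. By Lemma \ref{l:basic}(v), the same is true for all $p\ne2$.
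\end{proof}

\begin{remark}
Solvability was used only to produce the affine quotient. So the conclusion of Theorem \ref{t:solvable}(ii) holds for every finitely generated group having a finite index subgroup that maps onto a solvable group of exponential growth.
\end{remark}

\section{Nilpotent groups with arbitrary generators}

In this section $\Gamma$ is as in Theorem \ref{t:nilpotent}, of step $s\geq2$, and $S$ is any generating set. We transfer the problem to the limit shape of the balls.

\subsection{Planar sections of the limit shape}

The group $\Gamma$ is a lattice in a simply connected nilpotent Lie group $G$. Call an element of the Lie algebra \emph{rational} if a positive integer multiple of it exponentiates into $\Gamma$. In both cases under consideration, the Lie algebra has a stratification $V_1\oplus\dots\oplus V_s$ whose layers are spanned by rational vectors.

Let $P\subseteq V_1$ be the convex hull of the $V_1$-components of $\log S$. It is a symmetric polytope with nonempty interior and rational vertices. For $g\in G$, let $d(g)$ be the least $L\geq0$ such that $g=\gamma(L)$ for a Lipschitz path with $\gamma(0)=e$, whose \emph{control} $u=\gamma^{-1}\gamma'$ takes values in $P$. The function $d$ is continuous and proper, and it is homogeneous of degree one under the dilations of $G$. Pansu's theorem \cite{P} states that
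\[
|g|_S/d(g)\to1\qquad\text{as }g\to\infty\text{ in }\Gamma.
\]

\begin{lemma}\label{l:sections}
Let $X,Y\in V_1$ and $Z\in V_s$ be rational, with $Y,Z\neq0$. For $L>0$, let
\[
\Omega_L=\{(y,z)\in\RR^2:d(\exp(yY+zZ)\exp X)\le L\}.
\]
Then $M_p(\Omega_L)\lesssim_pM_p(\Gamma,S)$.
\end{lemma}
\begin{proof}
By affine invariance, we may assume that $\exp Y,\exp Z\in\Gamma$. These elements generate a copy of $\ZZ^2$. For $n\in\NN$ such that $\exp(nX)\in\Gamma$, let
\[
E_n=\{(j,k)\in\ZZ^2:|\exp(jY+kZ)\exp(nX)|_S\le Ln\}.
\]
Then $M_p(E_n)\le M_p(\Gamma,S)$ by Lemma \ref{l:basic}. By Pansu's theorem and homogeneity,
\[
n^{-1}\bigl|\exp(\lfloor ny\rfloor Y+\lfloor n^sz\rfloor Z)\exp(nX)\bigr|_S\to d(\exp(yY+zZ)\exp X).
\]
For all but countably many $L$, the limit equals $L$ only on a null set, and Lemma \ref{l:plane}(i) applies. The remaining sets $\Omega_L$ are decreasing limits of the ones just treated.
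\end{proof}

\subsection{Curvature}

We now show that these sections, or their limits, include a curved set.

\begin{proof}[Proof of Theorem \ref{t:nilpotent}, case $s=2$]
The vertices of $P$ span $V_1$, so some vertex $X$ is not central. The directions of the edges at $X$ also span $V_1$. Hence there is an edge from $X$ to $X+Y$ such that $Z=[X,Y]\neq0$. Let $\theta$ be a linear functional with $\theta\le1$ on $P$, and with equality exactly on this edge.

We compute the set $\Omega_1$ of Lemma \ref{l:sections}. A control $u:[0,1]\to P$ leading to $\exp(yY+zZ)\exp X$ satisfies $\int_0^1\theta(u)=\theta(X+yY)=1$. Thus $u=X+wY$ for some $w:[0,1]\to[0,1]$. Writing the path as $h(\lambda)\exp(\lambda X)$, we find that $h^{-1}h'=w(\lambda)(Y+\lambda Z)$, whence
\[
y=\int_0^1w(\lambda)\,d\lambda,\qquad z=\int_0^1\lambda w(\lambda)\,d\lambda .
\]
Therefore
\[
\Omega_1=\{(y,z):0\le y\le1,\ y^2/2\le z\le y-y^2/2\}.
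\]
This set is curved, so $M_p(\Gamma,S)=\infty$ for $p\neq2$ by Lemmas \ref{l:plane} and \ref{l:sections}.
\end{proof}

In higher step we use the positivity of $\int y^2\,dx$ along paths on which $x$ increases. This is the mechanism behind the abnormal geodesics of Montgomery \cite{Mo}.

\begin{proof}[Proof of Theorem \ref{t:nilpotent}, case $s\ge3$]
Here $G$ is free nilpotent. Let $X$ be a vertex of $P$. Choose linear functionals $\theta,\eta$ on $V_1$ such that $\theta(X)=1$, $\theta<1$ on $P\setminus\{X\}$, $\eta(X)=0$ and $\eta\neq0$. For some $K>0$,
\begin{equation}\label{f:vertex}
|\eta(u)|+\max\{-\theta(u),0\}\le K(1-\theta(u))\qquad\forall u\in P,
\end{equation}
since by convexity it is enough to check this at the vertices.

On $\RR^{s+1}$, with coordinates $y,I_0,\dots,I_{s-1}$, the vector fields
\[
\eta(u)\,\partial_y+\theta(u)\sum_{k=0}^{s-1}y^k\,\partial_{I_k},\qquad u\in V_1,
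\]
generate a nilpotent Lie algebra of step $s$. By freeness they define a right action of $G$, under which $V_s$ is mapped onto $\RR\,\partial_{I_{s-1}}$. Choose a rational $Z\in V_s$ that is mapped to $-\zeta\,\partial_{I_{s-1}}$ with $\zeta>0$.

For $L>0$, set
\[
e(L,z)=d(\exp(LX+zZ))-L .
\]
This quantity is nonnegative, because $\theta\le1$ on $P$. It is nonincreasing in $L$, because a path can be prolonged with the control $X$. Let $\beta(z)$ be its limit as $L\to\infty$. By homogeneity, $\beta(z)=\beta(1)z^{1/s}$ for $z>0$. We claim that $\beta(1)>0$.

Let $\eps=e(L,1)$, and let $u:[0,L+\eps]\to P$ be a control leading to $\exp(LX+Z)$. Then $\int(1-\theta(u))=\eps$. By \eqref{f:vertex}, the function $y(\lambda)=\int_0^\lambda\eta(u)$ is bounded by $K\eps$, and $\int\max\{-\theta(u),0\}\le K\eps$. Letting the endpoint act on the origin of $\RR^{s+1}$, we see that
\[
\int y^k\theta(u)=0\quad(1\le k\le s-2),\qquad\int y^{s-1}\theta(u)=-\zeta .
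\]
As $s\ge3$, this implies that $\int y^2\theta(u)\le0$, and so $\int y^2|\theta(u)|\le2(K\eps)^3$. Hence $\zeta\le2(K\eps)^s$. This lower bound for $\eps$ does not depend on $L$, which proves the claim.

Now apply Lemma \ref{l:sections} to the triple $(0,X,Z)$. After a translation, it shows that the sets
\[
\{(\xi,z):d(\exp((L+\xi)X+zZ))\le L\}
\]
satisfy $M_p\lesssim_pM_p(\Gamma,S)$, uniformly in $L$. As $L\to\infty$, they converge almost everywhere to $\{(\xi,z):\xi+\beta(z)<0\}$, which is curved by the claim. Lemma \ref{l:plane}(ii) completes the proof.
\end{proof}

\section{Lamplighter and Baumslag--Solitar groups}

We finally prove Theorem \ref{t:positive}. We first isolate a class of bounded Schur multipliers, and then check that it contains the balls of the two word metrics.

\subsection{A class of Schur multipliers}

Let $I$ be a set and $m:I\times I\to\RR$. We denote by $N_p(m)$ the supremum, over all finite sequences $(x_i)$ and $(y_j)$ in $I$, repetitions allowed, of the norm of the map
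\[
(A_{ij})\mapsto(m(x_i,y_j)A_{ij})
\]
on the Schatten class $S_p$. This norm is submultiplicative and invariant under transposition, and $N_p=N_{p'}$. The boundedness of triangular truncation \cite{GK} means that
\begin{equation}\label{f:triangular}
N_p(\chr_{\alpha(x)+\beta(y)\le0})\lesssim_p1\qquad\forall\alpha,\beta:I\to\ZZ.
\end{equation}

\begin{definition}
A kernel $\nu:I\times I\to\ZZ\cup\{-\infty\}$ is \emph{$K$-unconditional} (for the exponent $p$) if $N_p(\epsilon\circ\nu)\le K$ for every function $\epsilon$ with values in $\{-1,1\}$.
\end{definition}

\begin{lemma}\label{l:unconditional}
The following kernels are $K$-unconditional, with $K$ depending only on $p$.
\begin{enumerate}[label=(\roman*)]
\item Any $\nu$ such that $\{\nu\le k\}$ is an equivalence relation for every $k\in\ZZ$.
\item $\nu(x,y)=\inf\{k\in\ZZ:\alpha(x)-\beta(y)<q^k\}$, where $q\ge2$ is an integer and $\alpha,\beta:I\to\ZZ[1/q]$.
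\end{enumerate}
\end{lemma}
\begin{proof}
For (i), view a matrix as a corner of the square matrix indexed by all its rows and columns. The multipliers $\chr_{\nu\le k}$ are then conditional expectations onto an increasing family of block diagonal algebras. So the assertion is the unconditionality of noncommutative martingale differences \cite{PX}.

For (ii), only finitely many values of $\alpha$ and $\beta$ are involved. After multiplying them by a power of $q$, we may assume that they are integers. The map
\[
(A_{ij})\mapsto(z^{\alpha(x_i)-\beta(y_j)}A_{ij}),\qquad z\in\mathbb T,
\]
embeds $S_p$ isometrically into $L^p(\mathbb T;S_p)$. It turns $\epsilon\circ\nu$ into a Fourier multiplier with values $\pm1$, which is constant on $(-\infty,0]$ and on each interval $[q^{k-1},q^k)$. Such a multiplier has uniformly bounded variation on dyadic intervals. As $S_p$ is a UMD space, Bourgain's vector-valued Marcinkiewicz theorem \cite{Bo} applies.
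\end{proof}

The next proof uses a standard row and column argument; see \cite{CLM} for its use in the Littlewood--Paley theory of Schur multipliers.

\begin{prop}\label{p:threshold}
If $\nu_1,\nu_2$ are $K$-unconditional and $\alpha,\beta:I\to\ZZ$, then
\[
N_p(\chr_{2\nu_1(x,y)+2\nu_2(x,y)+\alpha(x)+\beta(y)\le0})\lesssim_pK^4 .
\]
\end{prop}
\begin{proof}
By duality, assume that $p\ge2$. For a kernel $\Psi:I\times I\to\ZZ\cup\{-\infty\}$, let $\Theta(\Psi)$ be the $N_p$ norm of the kernel
\[
m_\Psi((x,a),(y,b))=\chr_{\Psi(x,y)+a+b\le0}
\]
on $I\times\ZZ$. By \eqref{f:triangular}, $\Theta(0)\lesssim_p1$. So it is enough to prove that
\begin{equation}\label{f:step}
\Theta(\Psi+2\nu)\lesssim_pK^2\,\Theta(\Psi)
\end{equation}
whenever $\nu$ is $K$-unconditional.

Let $A$ be a finite matrix with rows and columns labelled by points of $I\times\ZZ$, and let $B$ be its entrywise product with $m_{\Psi+2\nu}$. On these finitely many entries, we can replace the value $-\infty$ of $\nu$ by a large negative integer, without changing $B$ or the level sets of $\nu$. Let $A_k$ and $B_k$ be the parts of $A$ and $B$ where $\nu=k$. By unconditionality and the noncommutative Khintchine inequality \cite{LP}, $\|A\|_p$ is comparable, within a factor $C_pK$, to
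\[
\max\Bigl\{\Bigl\|\sum_ke_{k0}\otimes A_k\Bigr\|_p,\ \Bigl\|\sum_ke_{0k}\otimes A_k\Bigr\|_p\Bigr\},
\]
where the $e_{kl}$ are matrix units. The same holds for $B$.

In the block column $\sum_ke_{k0}\otimes A_k$, give the label $(x,a+2k)$ to the row of the $k$th block that was labelled $(x,a)$. With these labels, $\sum_ke_{k0}\otimes B_k$ is the entrywise product of the block column with $m_\Psi$. Hence its norm is at most $\Theta(\Psi)\|\sum_ke_{k0}\otimes A_k\|_p$. Block rows are treated in the same way, by shifting the labels of the columns. This proves \eqref{f:step}.
\end{proof}

\subsection{The word metrics}

In either group of Theorem \ref{t:positive}, we write elements as pairs $g=(x,u)$ with \emph{height} $u\in\ZZ$. In $F\wr\ZZ$, $x:\ZZ\to F$ is finitely supported. In $BS(1,q)$, $x\in\ZZ[1/q]$ and $(x,u)(x',u')=(x+q^ux',u+u')$. For the lamplighter groups, the next lemma is the well-known distance formula on Diestel--Leader graphs (see, e.g., \cite{W}).

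\begin{lemma}\label{l:metric}
There are kernels $\nu_1,\nu_2,\nu_3$ on $\Gamma\times\Gamma$, of the types listed in Lemma \ref{l:unconditional}, such that
\[
|g^{-1}g'|_S=2\max\{u',\nu_1(g,g'),\nu_2(g,g')\}+2\max\{-u,\nu_3(g,g')\}-(u'-u)
\]
for all $g=(x,u)$ and $g'=(x',u')$ with $u\le u'$.
\end{lemma}
\begin{proof}
Along a path from $g$ to $g'$ in the Cayley graph, the height performs a nearest neighbour walk from $u$ to $u'$. If $a\le u$ and $b\ge u'$, the shortest such walk visiting $a$ and $b$ goes from $u$ to $a$, then to $b$, then to $u'$. Its length is
\begin{equation}\label{f:walk}
2(b-a)-(u'-u).
\end{equation}

In $F\wr\ZZ$, a step between the heights $h$ and $h+1$ changes $x(h)$ arbitrarily and leaves the other values fixed. So the formula holds with
\[
\nu_1=\nu_2=\inf\{k:x=x'\text{ on }[k,\infty)\},\qquad\nu_3=\inf\{k:x=x'\text{ on }(-\infty,-k)\}.
\]
These kernels are of type (i).

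In $BS(1,q)$, a step from $h$ to $h+1$ adds $jq^h$ to $x$, and a step from $h+1$ to $h$ subtracts $jq^h$, where $0\le j<q$ is arbitrary. Consider a walk from $u$ to $u'$ with lowest point $a$, and with $U_h$ upward steps from $h$ to $h+1$. It has $U_h-\chr_{[u,u')}(h)$ downward steps along the same edge. Thus $U_h\geq1$ for every edge that it crosses, and the attainable values of $x'-x$ form the set
\[
q^a\ZZ\cap[\,q^{u'}-q^u-R,\ R\,],\qquad R=(q-1)\sum_hU_hq^h .
\]
Set $b=a+\sum_hU_h$. Then $b\ge u'$, the length of the walk is \eqref{f:walk}, and $R\le q^b-q^a$. Equality holds for the shortest walk visiting $a$ and $b$.

Therefore $|g^{-1}g'|_S$ is the minimum of \eqref{f:walk} over the integers $a\le u$ and $b\ge u'$ such that $x'-x\in q^a\ZZ$ and
\[
x'-x\le q^b-q^a,\qquad(x-q^u)-(x'-q^{u'})\le q^b-q^a.
\]
Both left-hand sides lie in $q^a\ZZ$, so these conditions just say that they are less than $q^b$. This proves the formula, with
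\begin{gather*}
\nu_1=\inf\{k:x'-x<q^k\},\qquad\nu_2=\inf\{k:(x-q^u)-(x'-q^{u'})<q^k\},\\
\nu_3=\inf\{k:x'-x\in q^{-k}\ZZ\}.
\end{gather*}
The first two kernels are of type (ii), and the third is of type (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Since $\Gamma$ is amenable, \cite{NR} gives
\[
M_p(B_r^S)\le N_p(m_r),\qquad m_r(g,g')=\chr_{|g^{-1}g'|_S\le r}.
\]
By Lemma \ref{l:metric}, $\chr_{u\le u'}\,m_r$ is the product of $\chr_{u\le u'}$ and of six indicators, one for each choice of an entry in each of the two maxima. Each of these six has the form considered in Proposition \ref{p:threshold}, where one or both kernels may be zero. Lemma \ref{l:unconditional} and \eqref{f:triangular} thus show that
\[
N_p(\chr_{u\le u'}\,m_r)\lesssim_p1,
\]
uniformly in $r$ and $q$. Finally, as $m_r$ is symmetric, $\chr_{u>u'}\,m_r$ is the product of $\chr_{u>u'}$ with the transpose of this kernel, and obeys a bound of the same form.
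\end{proof}

\end{document}
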